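\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}\newcommand{\bp}{\mathbf p}
\newcommand{\bd}{\mathbf d}\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}\newcommand{\bh}{\mathbf h}
\newcommand{\bD}{\mathbf D}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}\newcommand{\bX}{\mathbf X}
\newcommand{\BR}{\mathbb R}
\newcommand{\CA}{\mathcal A}\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
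\newcommand{\CH}{\mathcal H}\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pd}{\partial}

\begin{document}
\title{A short proof of local and global $L_p$-$L_q$ solvability\\
for the Navier--Stokes equations with a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Shibata \cite{S15} on the free
boundary problem for the Navier--Stokes equations without surface tension.
The first is local in time unique existence in a uniform $W^{2-1/q}_q$
domain. The second is global in time unique existence, with exponential
decay, for small data in a bounded domain. Both are obtained from one
nonlinear estimate by a contraction on the time half-line. The only
result on the Stokes equations that we quote is the maximal regularity
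theorem with a growing exponential weight, from which \cite{S15} also
starts. We use no spaces of negative order, no spectral or semigroup
theory, and no continuation of local solutions. The proof works for
$N<q<\infty$ and all $1<p<\infty$, so that the assumption $p>2$ is
removed.
\end{abstract}

\section{Introduction}

We study a viscous incompressible fluid whose surface moves freely and
carries no surface tension. At $t=0$ the fluid fills a domain
$\Omega\subset\BR^N$, $N\ge2$. The boundary of $\Omega$ is the disjoint
union of a free part $S$ and a wall $\Gamma$, which may be empty. The
domain $\Omega_t$ and its free surface $S_t$ are transported by the
velocity $\bv$, and $\bv$ and the pressure $\pi$ obey
\begin{equation}\label{ns}
\begin{gathered}
\pd_t\bv+(\bv\cdot\nabla)\bv-\DV\bT(\bv,\pi)=0,\quad \dv\bv=0
\quad\text{in }\Omega_t,\\
\bT(\bv,\pi)\bn_t|_{S_t}=0,\qquad \bv|_\Gamma=0,\qquad \bv|_{t=0}=\bv_0 .
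\end{gathered}
\end{equation}
Here $\bn_t$ is the outer unit normal, $\mu>0$ is the viscosity,
$\bT(\bv,\pi)=\mu\bD(\bv)-\pi\bI$, and
$\bD(\bv)=\nabla\bv+(\nabla\bv)^\top$.

Two configurations have received most of the attention:
\begin{itemize}
\item[(1)] a bounded mass of liquid;
\item[(2)] a layer of liquid over a fixed bottom.
\end{itemize}
In case (1), Solonnikov \cite{Sol} proved local existence, and global
existence for small data orthogonal to the rigid motions, when $p=q>N$
and $N=2,3$. He continued local solutions by means of their decay in the
energy norm. The $L_p$-$L_q$ setting was introduced by Shibata and
Shimizu \cite{SS}. In case (2), local existence is due to Beale
\cite{Beale} in $L_2$ and to Abels \cite{Abels} in $L_q$. Saito
\cite{Saito} obtained global $L_p$-$L_q$ solutions in a layer by a
contraction in exponentially weighted spaces.

For $2<p<\infty$ and $N<q<\infty$, Shibata \cite{S15} proved local
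existence in a general class of domains containing both cases. He also
proved global existence in bounded domains, closing a gap in \cite{SS}.
His global proof combines the exponential stability of the Stokes
semigroup, an a priori estimate and a continuation argument. Saito,
Shibata and Zhang \cite{SSZ} extended such results to two-phase flows,
and to $1<p<2$ under the condition $1/p+N/q>3/2$.

Our purpose is to prove the two theorems of \cite{S15} in a simpler way,
for every $p\in(1,\infty)$. The linearized problem is
\begin{equation}\label{lp}
\begin{gathered}
\pd_t\bu-\DV\bT(\bu,\theta)=\bff,\quad \dv\bu=g=\dv\bg
\quad\text{in }\Omega\times(0,T),\\
\bT(\bu,\theta)\bn|_S=\bh|_S,\qquad \bu|_\Gamma=0,\qquad
\bu|_{t=0}=\bu_0 ,
\end{gathered}
\end{equation}
where $\bn$ is the outer unit normal to $S$. As in \cite{S15}, we take
its maximal regularity from the earlier paper \cite{S1}. That theorem
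allows solutions to grow exponentially and gives no information on decay.
The rest of the argument has three parts.

First, the Lagrangian coefficients lie in a Banach algebra which acts on
all the data spaces of \eqref{lp}. The nonlinear terms are therefore
bounded polynomials, and one Lipschitz estimate serves for both theorems.
The interpolation argument for products in $H^{1/2}_p$, and the mixed
derivative embedding used with it, appear in Shibata's later work
\cite{S18,S20}. The norm chosen here for the algebra needs no bound on
$\sup_t\|\nabla\bu(t)\|_{L_q}$, which is where $p>2$ enters in
\cite{S15}.

Second, in a bounded domain we add to \eqref{lp} the projection onto the
rigid motions. Maximal regularity with exponential decay then follows, for
all data, from the energy inequality and the method of continuity. The
comparison with a shifted problem is taken from \cite{S15}, and the use of
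the energy inequality goes back to \cite{Sol}.

Third, we add the corresponding momentum term to the nonlinear problem and
solve it directly on $(0,\infty)$. The momenta then satisfy a homogeneous
linear system of ordinary differential equations, so the added term is
zero. This adapts to the initial value problem a device used by Eiter,
Kyed and Shibata \cite{EKS} for time-periodic flows with surface tension.

We close with notation. We write $L_q$, $W^m_q$ for $L_q(\Omega)$,
$W^m_q(\Omega)$, also for vector and matrix fields, and $(\cdot,\cdot)$ for
the $L_2$ pairing on $\Omega$. We set $\BR_+=(0,\infty)$, $q'=q/(q-1)$,
and $B^{2\vartheta}_{q,p}=(L_q,W^2_q)_{\vartheta,p}$. The Bessel potential
space $H^{1/2}_p(\BR,L_q)$ has the norm
$\|(1-\pd_t^2)^{1/4}f\|_{L_p(\BR,L_q)}$. For matrices,
$(\nabla\bu)_{ij}=\pd_ju_i$, $(\DV A)_i=\sum_j\pd_jA_{ij}$ and
$A:B=\sum_{i,j}A_{ij}B_{ij}$. For an interval $I$, let
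\begin{gather*}
\CE(I)=\{\bu\in W^1_p(I,L_q)\cap L_p(I,W^2_q)\mid \bu|_\Gamma=0\},\\
\|\bu\|_{\CE(I)}=\|\pd_t\bu\|_{L_p(I,L_q)}+\|\bu\|_{L_p(I,W^2_q)} .
\end{gather*}
For $\beta\in\BR$, let
$\CE_\beta=\{\bu\mid e^{\beta t}\bu\in\CE(\BR_+)\}$, with the norm
\[
\|\bu\|_\beta=\|e^{\beta t}\pd_t\bu\|_{L_p(\BR_+,L_q)}
+\|e^{\beta t}\bu\|_{L_p(\BR_+,W^2_q)} .
\]
Constants $C$ may depend on $\Omega,\mu,p,q$ and the weight exponent.

\section{Main results}

We pass to Lagrangian coordinates. Let $\bu(\xi,t)$ and $\theta(\xi,t)$ be
the velocity and the pressure at the point
$\bX(\xi,t)=\xi+\int_0^t\bu(\xi,s)\,ds$, and put
\[
K=\int_0^t\nabla\bu\,ds,\quad A=\bI+K=\nabla\bX,\quad
B=\operatorname{cof}A,\quad
\bD_K(\bu)=\nabla\bu\,B^\top+B(\nabla\bu)^\top .
\]
Piola's identity $\DV B=0$ holds because $A$ is a gradient. With the
symmetric matrix $\Sigma=\mu\bD_K(\bu)-\theta\bI$, problem \eqref{ns}
becomes
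\begin{equation}\label{lag}
\pd_t\bu=\DV(\Sigma B),\quad B:\nabla\bu=0,\quad \Sigma B\bn|_S=0,\quad
\bu|_\Gamma=0,\quad \bu|_{t=0}=\bv_0 .
\end{equation}
Since $\pd_t\det A=B:\nabla\bu$, the second equation alone gives
$\det A=1$, that is, $A^\top B=BA^\top=\bI$. Multiplying the first and
third equations by $A^\top$, we see that \eqref{lag} is equivalent to
\begin{equation}\label{p1}
\begin{gathered}
\pd_t\bu-\DV\bT(\bu,\theta)=\bF,\quad \dv\bu=G=\dv\bG
\quad\text{in }\Omega\times(0,T),\\
\bT(\bu,\theta)\bn|_S=\bH\bn|_S,\qquad\bu|_\Gamma=0,\qquad
\bu|_{t=0}=\bv_0 ,
\end{gathered}
\end{equation}
where, with $\bM=\bD_K(\bu)B-\bD(\bu)$,
\begin{equation}\label{nl}
\begin{aligned}
\bF&=-K^\top\bigl(\pd_t\bu-\mu\DV\bD(\bu)\bigr)
+\mu(\bI+K^\top)\DV\bM,\\
G&=(\bI-B):\nabla\bu,\qquad \bG=(\bI-B^\top)\bu,\\
\bH&=-\mu K^\top\bD(\bu)-\mu(\bI+K^\top)\bM .
\end{aligned}
\end{equation}
This is the Lagrangian system of \cite{S15} with its coefficients written
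out. The expressions \eqref{nl} are linear in $\bu$, polynomial in $K$ and
$\nabla K$, and zero when $K=0$.

The following two definitions are those of \cite{S15}.

\begin{dfn}
We call $\Omega$ a \emph{uniform $W^{2-1/q}_q$ domain} if there are
$r_1,r_2,r_3>0$ with the following property. In the ball of radius $r_1$
about any $x_0\in\pd\Omega$, the domain $\Omega$ lies on one side of
$\pd\Omega$, and $\pd\Omega$ is the graph, in some coordinate direction,
of a function $h$. The function $h$ is defined on the $(N-1)$-dimensional
ball of radius $r_2$ about the projection of $x_0$, and
$\|h\|_{W^{2-1/q}_q}\le r_3$.
\end{dfn}

Let $W^1_{q,0}=\{\theta\in W^1_q\mid\theta|_S=0\}$ and
$\hat W^1_{q,0}=\{\theta\in L_{q,{\rm loc}}\mid\nabla\theta\in L_q,\
\theta|_S=0\}$.

\begin{dfn}
Let $\CW^1_q$ be a closed subspace of $\hat W^1_{q,0}$ containing
$W^1_{q,0}$, and let $\CW^1_{q'}$ be such a space for $q'$. The
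\emph{weak Dirichlet--Neumann problem is uniquely solvable for $\CW^1_q$}
if each $\bff\in L_q$ determines exactly one $\theta\in\CW^1_q$ with
$(\nabla\theta,\nabla\varphi)=(\bff,\nabla\varphi)$ for all
$\varphi\in\CW^1_{q'}$, and $\|\nabla\theta\|_{L_q}\le C\|\bff\|_{L_q}$.
\end{dfn}

For a bounded domain of the above class with $q>N$ and $S\neq\emptyset$,
this holds for every exponent $r\in(1,\infty)$ with
$\CW^1_r=\hat W^1_{r,0}=W^1_{r,0}$; see \cite{S0,S1}. Put
\begin{align*}
J_q&=\{\bff\in L_q\mid(\bff,\nabla\varphi)=0
\text{ for all }\varphi\in\CW^1_{q'}\},\\
\CD_q&=\{\bff\in W^2_q\cap J_q\mid
\bD(\bff)\bn\text{ is parallel to $\bn$ on }S,\ \bff|_\Gamma=0\},
\end{align*}
and let $\CD_{q,p}=(J_q,\CD_q)_{1-1/p,p}$, with the interpolation norm.

A \emph{solution} of \eqref{lp} or \eqref{p1} on $(0,T)$ is a field
$\bu\in\CE((0,T))$ which satisfies the equations with some pressure
$\theta\in L_p((0,T),W^1_q+\CW^1_q)$. As usual in this theory, the
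condition $\dv\bu=g=\dv\bg$ includes the requirement $\bu-\bg\in J_q$.
All our fields $\bg$ vanish on $\Gamma$, so this requirement is automatic
when $W^1_{q',0}$ is dense in $\CW^1_{q'}$, and in particular in bounded
domains.

\begin{thm}\label{thm:loc}
Let $1<p<\infty$, $N<q<\infty$ and $R>0$. Let $\Omega$ be a uniform
$W^{2-1/q}_q$ domain in which the weak Dirichlet--Neumann problem is
uniquely solvable for $\CW^1_q$ and $\CW^1_{q'}$. Then there is $T=T(R)>0$
such that, for every $\bv_0\in\CD_{q,p}$ with
$\|\bv_0\|_{\CD_{q,p}}\le R$, problem \eqref{p1} has exactly one solution
$\bu$ on $(0,T)$. It satisfies
\[
\|\pd_t\bu\|_{L_p((0,T),L_q)}+\|\bu\|_{L_p((0,T),W^2_q)}\le M_0R,
\]
with $M_0$ independent of $R$ and $T$.
\end{thm}

A \emph{rigid motion} is a field $W\xi+\mathbf b$ with a constant
antisymmetric matrix $W$ and a constant vector $\mathbf b$.

\begin{thm}\label{thm:glob}
Let $1<p<\infty$ and $N<q<\infty$. Let $\Omega$ be bounded, let $S$ and
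$\Gamma$ be compact $W^{2-1/q}_q$ hypersurfaces, and let $S\neq\emptyset$.
Then there are $\epsilon_0,\gamma,C>0$ with the following property.
Suppose that $\bv_0\in\CD_{q,p}$ and
$\|\bv_0\|_{\CD_{q,p}}\le\epsilon\le\epsilon_0$. If $\Gamma=\emptyset$,
suppose also that $(\bv_0,\bp)=0$ for every rigid motion $\bp$. Then
\eqref{p1} has a solution $\bu$ on $(0,\infty)$ with
\[
\|e^{\gamma t}\pd_t\bu\|_{L_p(\BR_+,L_q)}
+\|e^{\gamma t}\bu\|_{L_p(\BR_+,W^2_q)}\le C\epsilon .
\]
Every solution of \eqref{p1} on an interval $(0,T)$ is the restriction of
$\bu$.
\end{thm}

\begin{remark}\label{rem:norm}
In \cite{S15} the size of $\bv_0$ is measured in $B^{2(1-1/p)}_{q,p}$. If
$2/p+1/q\notin\{1,2\}$, then $\CD_{q,p}$ is a closed subspace of that space
(Steiger \cite{Steiger}; see \cite[Sect.~2]{S15}), so the two norms are
equivalent. For $p>2$ this leaves only the line $2/p+1/q=1$, which the
description of $\CD_{q,p}$ in \cite{S15} omits. On that line the norm has
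to be read as the norm of $\CD_{q,p}$: the appendix shows that both
theorems fail there with the Besov norm. The appendix is not used in the
proofs.
\end{remark}

\section{Proof of the local in time theorem}

Throughout this section the hypotheses of Theorem \ref{thm:loc} are in
force. Let $\CH=L_p(\BR,W^1_q)\cap H^{1/2}_p(\BR,L_q)$. We denote by
$\CF_\beta$ the space of data $\bd=(\bff,g,\bg,\bh)$ which vanish for
$t<0$, satisfy $\bg(t)\in W^1_q$, $\bg(t)|_\Gamma=0$ and
$\dv\bg(t)=g(t)$ for almost all $t$, and have finite norm
\[
\|\bd\|_{\CF_\beta}=\|e^{\beta t}\bff\|_{L_p(\BR,L_q)}
+\|e^{\beta t}\bg\|_{W^1_p(\BR,L_q)}+\|e^{\beta t}(g,\bh)\|_{\CH}.
\]
We start from the following result.

\begin{thm}[Shibata \cite{S1}]\label{thm:lin}
There are $\lambda\ge1$ and $M_1>0$ such that, for $\bu_0\in\CD_{q,p}$ and
$\bd\in\CF_{-\lambda}$, problem \eqref{lp} with $T=\infty$ has a unique
solution $\bu=\CS(\bu_0,\bd)\in\CE_{-\lambda}$ with a pressure satisfying
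$e^{-\lambda t}\theta\in L_p(\BR_+,W^1_q+\CW^1_q)$. Moreover,
\[
\|\bu\|_{-\lambda}\le
M_1\bigl(\|\bu_0\|_{\CD_{q,p}}+\|\bd\|_{\CF_{-\lambda}}\bigr).
\]
\end{thm}

In \cite{S1} the half derivative is $(\lambda+\pd_t)^{1/2}$, applied to
$e^{-\lambda t}(g,\bh)$. This gives an equivalent norm, by the
vector-valued Mikhlin theorem.

\begin{lem}\label{lem:uniq}
If $T<\infty$, a solution $\bw$ of \eqref{lp} on $(0,T)$ with zero data is
zero.
\end{lem}

\begin{proof}
Extend $\bw$ and its pressure evenly about $t=T$, and by zero for $t>2T$.
The extension solves \eqref{lp} on $\BR_+$ with data which are all zero,
except that $\bff=2\pd_t\bw$ for $t>T$. A second solution is obtained by
delaying $\CS(0,(\bff(\cdot+T),0,0,0))$ by the time $T$. It vanishes on
$(0,T)$, and the two solutions coincide by Theorem \ref{thm:lin}.
\end{proof}

We need some classical facts on function spaces. Since $q>N$, the boundary
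is uniformly Lipschitz, and Stein's operator \cite[Ch.~VI]{Stein} extends
$W^m_q$ boundedly to $W^m_q(\BR^N)$ for $m=0,1,2$. Hence $W^1_q$ is an
algebra embedded in $L_\infty$, and the Gagliardo--Nirenberg inequality
holds:
\begin{equation}\label{gn}
\|\nabla f\|_{L_\infty}\le C\|f\|_{L_q}^{\nu}\|f\|_{W^2_q}^{1-\nu},
\qquad \nu=\tfrac12(1-N/q)>0 .
\end{equation}
The normal $\bn$ has a bounded extension $\tilde\bn$ to $\Omega$ such that
multiplication by $\tilde\bn$ is bounded on $W^1_q$ \cite{EBS}, and hence
on $\CH$. Next, we have the complex interpolation formula
\cite[Sect.~5.6]{HNVW}
\begin{equation}\label{int}
H^{1/2}_p(\BR,L_q)=[L_p(\BR,L_q),W^1_p(\BR,L_q)]_{1/2}.
\end{equation}
Finally,
\begin{equation}\label{mix}
\|\nabla U\|_{\CH}\le C\|U\|_{\CE(\BR)} .
\end{equation}
To see this, extend $U$ to $\BR^N$. Then $(1-\pd_t^2)^{1/4}\pd_jU$ is the
image of $(\pd_t+1-\Delta)U$ under the Fourier multiplier
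\[
m(\zeta)=\frac{(1+\tau^2)^{1/4}\,i\eta_j}{1+i\tau+|\eta|^2},
\qquad\zeta=(\tau,\eta)\in\BR\times\BR^N .
\]
The functions $\zeta^\alpha\pd^\alpha m$, $\alpha\in\{0,1\}^{N+1}$, are
bounded. By Lizorkin's theorem \cite{Liz}, such a multiplier is bounded on
$L_p(\BR,L_q(\BR^N))$.

Let $\CA$ be the space of functions $a$ on $\Omega\times\BR$ which vanish
for $t<0$ and have finite norm
\[
\|a\|_\CA=\|a\|_{L_\infty(\BR,W^1_q)}+\|\pd_ta\|_{L_p(\BR,L_\infty)} .
\]

\begin{lem}\label{lem:alg}
Multiplication by $a\in\CA$ is bounded, with norm at most $C\|a\|_\CA$, on
each of the spaces $\CA$, $L_p(\BR,L_q)$, $W^1_p(\BR,L_q)$ and $\CH$.
\end{lem}

\begin{proof}
Since $W^1_q$ is an algebra embedded in $L_\infty$, the assertion is
immediate for $L_p(\BR,L_q)$ and $L_p(\BR,W^1_q)$, and it follows from
Leibniz' rule for $\CA$. For $W^1_p(\BR,L_q)$ we use in addition
\[
\|(\pd_ta)f\|_{L_p(\BR,L_q)}
\le\|\pd_ta\|_{L_p(\BR,L_\infty)}\|f\|_{L_\infty(\BR,L_q)}
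\le C\|a\|_\CA\|f\|_{W^1_p(\BR,L_q)} .
\]
The bound on $H^{1/2}_p(\BR,L_q)$ now follows from \eqref{int}.
\end{proof}

In order to work on the half-line, we stop the deformation at time $T$.
For $\bu\in\CE_\beta$ and $0<T\le\infty$, put
\[
K_T\bu(t)=\int_0^{\min(t,T)}\nabla\bu\,ds,\qquad
\CN_T(\bu)=(\bF,G,\bG,\bH\tilde\bn),
\]
where \eqref{nl} is evaluated with $K=K_T\bu$. Both are extended by zero
to $t<0$. For $t\le T$, the restriction of $\CN_T(\bu)$ to $(0,t)$ consists
of the right members of \eqref{p1}, and it depends only on
$\bu|_{(0,t)}$. Set $\delta=\min(1/p',\nu/p)>0$.

\begin{lem}\label{lem:nl}
Assume one of the following:
\begin{itemize}
\item[\rm(i)] $\beta=-\lambda$, $0<T\le1$ and $\kappa=T^\delta$;
\item[\rm(ii)] $\beta>0$, $T=\infty$ and $\kappa=1$.
\end{itemize}
Then $\CN_T$ maps $\CE_\beta$ into $\CF_\beta$, and $\CN_T(0)=0$. If
$\|\bu\|_\beta,\|\bu'\|_\beta\le\rho$ and $\kappa\rho\le1$, then
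\begin{equation}\label{lip}
\|\CN_T(\bu)-\CN_T(\bu')\|_{\CF_\beta}\le C\kappa\rho\,\|\bu-\bu'\|_\beta ,
\end{equation}
with $C$ independent of $T$ and $\rho$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{K}
\|K_T\bu\|_\CA\le\|\nabla\bu\|_{L_1((0,T),W^1_q)}
+\|\nabla\bu\|_{L_p((0,T),L_\infty)}\le C\kappa\|\bu\|_\beta .
\end{equation}
In case (ii) this follows from H\"older's inequality and
$W^1_q\subset L_\infty$. In case (i) the first term is at most
$CT^{1/p'}\|\bu\|_\beta$. By \eqref{gn} and
$\sup_{0<t<1}\|\bu(t)\|_{L_q}\le C\|\bu\|_\beta$, the second is at most
\[
C\|\bu\|_{L_p((0,T),L_q)}^\nu\|\bu\|_{L_p((0,T),W^2_q)}^{1-\nu}
\le CT^{\nu/p}\|\bu\|_\beta .
\]

Next let $a\in\CA$, and let $U\in\CE(\BR)$ be the even extension of
$e^{\beta t}\bu$. Since $a=0$ for $t<0$, we have $e^{\beta t}a\bu=aU$ and
$e^{\beta t}a\nabla\bu=a\nabla U$ on all of $\BR$. Lemma \ref{lem:alg} and
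\eqref{mix} give
\begin{equation}\label{prod}
\|e^{\beta t}a\bu\|_{W^1_p(\BR,L_q)}+\|e^{\beta t}a\nabla\bu\|_\CH
+\|e^{\beta t}a(\pd_t\bu,\nabla^2\bu)\|_{L_p(\BR,L_q)}
\le C\|a\|_\CA\|\bu\|_\beta .
\end{equation}

By \eqref{nl}, the components of $\CN_T(\bu)$ are linear combinations of
the following terms, in which $a$ and $b$ are polynomials in the entries
of $K_T\bu$ without constant term:
\begin{align*}
\bF:&\quad a\,\pd_tu_i,\quad a\,\pd_j\pd_ku_i,\quad \pd_k(a\,\pd_ju_i),
\quad b\,\pd_k(a\,\pd_ju_i);\\
G:&\quad a\,\pd_ju_i;\qquad\quad \bG:\quad a\,u_i;\qquad\quad
\bH\tilde\bn:\quad a\,\pd_ju_i\,\tilde n_k .
\end{align*}
By \eqref{prod}, each term is a bounded multilinear function of
$a,b\in\CA$ and $\bu\in\CE_\beta$, with values in the space required by
$\|\cdot\|_{\CF_\beta}$. Also $\bG(t)\in W^1_q$ and $\bG|_\Gamma=0$, and
$\dv\bG=G$ by Piola's identity, because $K_T\bu(t)$ is a gradient. Thus
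$\CN_T(\bu)\in\CF_\beta$.

Since $\CA$ is an algebra and $\kappa\rho\le1$, \eqref{K} yields
\[
\|a(K_T\bu)\|_\CA\le C\kappa\rho,\qquad
\|a(K_T\bu)-a(K_T\bu')\|_\CA\le C\kappa\|\bu-\bu'\|_\beta,
\]
and likewise for $b$. Changing one argument at a time in each multilinear
term, we obtain \eqref{lip}.
\end{proof}

The next lemma gives existence, and also uniqueness among solutions of any
size.

\begin{lem}\label{lem:fix}
Let $Z=\{\bz\in\CE_\beta\mid\|\bz\|_\beta\le\rho\}$. Let
$\Phi:Z\to\CE_\beta$ have Lipschitz constant at most $1/2$, and let
$\|\Phi(0)\|_\beta\le\rho/4$. Then $\Phi$ has a fixed point $\bu$ with
$\|\bu\|_\beta\le\rho/2$.

Suppose further that $T<\infty$, $\bu'\in\CE((0,T))$, $\bu'(0)=\bu(0)$, and
that for all $\bz\in Z$ and $t<T$,
\begin{equation}\label{causal}
\bz=\bu'\text{ on }(0,t)\quad\Longrightarrow\quad
\Phi(\bz)=\bu'\text{ on }(0,t).
\end{equation}
Then $\bu'=\bu$ on $(0,T)$.
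\end{lem}

\begin{proof}
We have $\|\Phi(\bz)\|_\beta\le\rho/4+\|\bz\|_\beta/2$, so the first
assertion follows from Banach's theorem.

Let $[0,t_0]$ be the largest interval on which $\bu'=\bu$, and suppose that
$t_0<T$. For small $\tau>0$, let $\bw$ equal $\bu'-\bu$ on $[0,t_0+\tau]$.
Extend it evenly about $t_0+\tau$ up to $t_0+2\tau$, and by zero
afterwards. Then $\bw\in\CE_\beta$, and $\|\bw\|_\beta\to0$ as $\tau\to0$.
Fix $\tau$ so that $\bz=\bu+\bw\in Z$. By \eqref{causal}, all the iterates
$\Phi^k(\bz)$ equal $\bu'$ on $(0,t_0+\tau)$. They converge to $\bu$, which
contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Take $\beta=-\lambda$, $\rho=4M_1R$ and
\[
\Phi(\bz)=\CS(\bv_0,\CN_T(\bz)).
\]
Then $\|\Phi(0)\|_\beta\le\rho/4$. By Lemma \ref{lem:nl}\,(i), $\Phi$ has
Lipschitz constant at most $1/2$ on $Z$ if $T\le1$ and $T^\delta R$ is
small enough. The fixed point $\bu$ solves \eqref{p1} on $(0,T)$, and
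$\|\bu\|_{\CE((0,T))}\le e^\lambda\|\bu\|_{-\lambda}\le2e^\lambda M_1R$.

Let $\bu'$ be any solution of \eqref{p1} on $(0,T)$. If $\bz=\bu'$ on
$(0,t)$, then $\Phi(\bz)-\bu'$ solves \eqref{lp} on $(0,t)$ with zero data.
So \eqref{causal} holds by Lemma \ref{lem:uniq}, and $\bu'=\bu$.
\end{proof}

\section{Exponential decay for the linearized problem}

From now on $\Omega$ is as in Theorem \ref{thm:glob}. The results of
Sect.~3 apply, pressures take values in $W^1_q$, and $L_q\subset L_2$
because $q>N\ge2$.

If $\Gamma=\emptyset$, let $\bp_\ell=W_\ell\xi+\mathbf b_\ell$,
$1\le\ell\le L$, be an $L_2$-orthonormal basis of the rigid motions. If
$\Gamma\neq\emptyset$, let $L=0$, so that all sums over $\ell$ are empty.
Put $P\bw=\sum_\ell(\bw,\bp_\ell)\bp_\ell$. There is $\gamma>0$ such that
\begin{equation}\label{korn}
\frac\mu2\|\bD(\bw)\|_{L_2}^2+\|P\bw\|_{L_2}^2\ge2\gamma\|\bw\|_{L_2}^2
\qquad(\bw\in W^1_2,\ \bw|_\Gamma=0).
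\end{equation}
Indeed, otherwise Korn's inequality
$\|\bw\|_{W^1_2}\le C(\|\bD(\bw)\|_{L_2}+\|\bw\|_{L_2})$ \cite{DL} and
Rellich's theorem would produce $\bw\neq0$ with $\bD(\bw)=0$, $P\bw=0$ and
$\bw|_\Gamma=0$. Such a $\bw$ is a rigid motion. It is either orthogonal
to all rigid motions or zero on a hypersurface, so $\bw=0$.

We fix this $\gamma$ and set $c=\lambda+\gamma\ge1$. For $0\le s\le1$, let
$(\mathrm L_s)$ denote problem \eqref{lp} with its first equation replaced
by
\[
\pd_t\bu+(1-s)c\,\bu+sP\bu-\DV\bT(\bu,\theta)=\bff .
\]

\begin{lem}\label{lem:energy}
If $\bw$ solves $(\mathrm L_s)$ on $(0,T)$ with initial value zero and data
$(\bff,0,0,0)$, then
\[
\|\bw(t)\|_{L_2}\le\int_0^te^{-2\gamma(t-\tau)}\|\bff(\tau)\|_{L_2}\,d\tau
\qquad(0<t<T).
\]
\end{lem}

\begin{proof}
Multiply the equation by $\bw$ and integrate by parts. We have
$-(\DV\bT(\bw,\theta),\bw)=\frac\mu2\|\bD(\bw)\|_{L_2}^2$ and
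$((1-s)c\,\bw+sP\bw,\bw)\ge\|P\bw\|_{L_2}^2$. Hence \eqref{korn} gives
\[
\frac12\frac{d}{dt}\|\bw\|_{L_2}^2+2\gamma\|\bw\|_{L_2}^2
\le\|\bff\|_{L_2}\|\bw\|_{L_2},
\]
and Gronwall's lemma applies.
\end{proof}

\begin{thm}\label{thm:decay}
There is a linear operator $\CS_1:\CD_{q,p}\times\CF_\gamma\to\CE_\gamma$
such that $\CS_1(\bu_0,\bd)$ solves $(\mathrm L_1)$ on $\BR_+$ and
\[
\|\CS_1(\bu_0,\bd)\|_\gamma\le
M_2\bigl(\|\bu_0\|_{\CD_{q,p}}+\|\bd\|_{\CF_\gamma}\bigr).
\]
\end{thm}

\begin{proof}
Since $\gamma-c=-\lambda$, Theorem \ref{thm:lin} shows that
\[
\CS_0(\bu_0,\bd)=e^{-ct}\CS(\bu_0,e^{ct}\bd)
\]
is a bounded solution operator $\CD_{q,p}\times\CF_\gamma\to\CE_\gamma$ for
$(\mathrm L_0)$. Define an operator $\CR$ on $\CE_\gamma$ by
$\CR\bv=\CS_0(0,((c-P)\bv,0,0,0))$. It satisfies
\begin{equation}\label{R}
\|\CR\bv\|_\gamma\le C\|e^{\gamma t}\bv\|_{L_p(\BR_+,L_q)} .
\end{equation}
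We claim that
\begin{equation}\label{apriori}
\|\bv\|_\gamma\le C\|\bv-s\CR\bv\|_\gamma
\qquad(\bv\in\CE_\gamma,\ 0\le s\le1).
\end{equation}
Put $\bw=s\CR\bv$ and $\bz=\bv-\bw$. Then $\bw$ solves $(\mathrm L_0)$
with right member $s(c-P)(\bw+\bz)$. Equivalently, it solves
$(\mathrm L_s)$ with right member $s(c-P)\bz$, all other data being zero.
Lemma \ref{lem:energy} and Young's inequality give
\[
\|e^{\gamma t}\bw\|_{L_p(\BR_+,L_2)}\le C\|\bz\|_\gamma .
\]
Because $W^2_q$ is compactly embedded in $L_q$, we have
$\|f\|_{L_q}\le\eta\|f\|_{W^2_q}+C_\eta\|f\|_{L_2}$ for every $\eta>0$.
Together with \eqref{R}, this yields
\[
\|\bw\|_\gamma\le C\|e^{\gamma t}\bw\|_{L_p(\BR_+,L_q)}+C\|\bz\|_\gamma
\le\tfrac12\|\bw\|_\gamma+C\|\bz\|_\gamma ,
\]
and \eqref{apriori} follows.

By \eqref{apriori} and the method of continuity \cite[Theorem 5.2]{GT},
$I-\CR$ is invertible on $\CE_\gamma$. Set $\CS_1=(I-\CR)^{-1}\CS_0$. Then
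$\bu=\CS_1(\bu_0,\bd)$ solves $(\mathrm L_0)$ with $\bff$ replaced by
$\bff+(c-P)\bu$, which is $(\mathrm L_1)$.
\end{proof}

\section{Proof of the global in time theorem}

The linear and angular momenta of the fluid are
\[
m_\ell(t)=(\bu(t),\bp_\ell\circ\bX(\cdot,t))
=(\bu(t),\bp_\ell)+\Bigl(\bu(t),W_\ell\int_0^t\bu\,ds\Bigr).
\]
Thus
\[
\sum_\ell m_\ell\bp_\ell=P\bu+Q(\bu),\qquad
Q(\bu)=\sum_\ell\Bigl(\bu,W_\ell\int_0^t\bu\,ds\Bigr)\bp_\ell .
\]
For $\sigma\in\{0,1\}$, let $(\mathrm N_\sigma)$ denote problem \eqref{p1}
with $\bF$ replaced by $\bF-\sigma\sum_\ell m_\ell\bp_\ell$. In particular,
$(\mathrm N_0)$ is \eqref{p1} itself.

\begin{lem}\label{lem:mom}
If $P\bv_0=0$, then $(\mathrm N_0)$ and $(\mathrm N_1)$ have the same
solutions on every interval $(0,T)$.
\end{lem}

\begin{proof}
The two problems are identical unless $\Gamma=\emptyset$, so assume that
$S=\pd\Omega$. Let $\bu$ solve $(\mathrm N_\sigma)$. It suffices to show
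that all $m_k$ vanish. The divergence equation gives
$A^\top B=BA^\top=\bI$. Multiplying the other equations by $B$, we obtain
\[
\pd_t\bu=\DV(\Sigma B)-\sigma\sum_\ell m_\ell B\bp_\ell,
\qquad \Sigma B\bn|_{\pd\Omega}=0 .
\]
We have $\pd_t(\bp_k\circ\bX)=W_k\bu$ and $\nabla(\bp_k\circ\bX)=W_kA$.
Since $W_k$ is antisymmetric and $\Sigma$ is symmetric,
\[
\bu\cdot W_k\bu=0,\qquad
(\Sigma B):(W_kA)=(\Sigma BA^\top):W_k=\Sigma:W_k=0 .
\]
An integration by parts therefore gives
\[
m_k'=(\pd_t\bu,\bp_k\circ\bX)
=-\sigma\sum_\ell(B\bp_\ell,\bp_k\circ\bX)\,m_\ell .
\]
This is a homogeneous linear system with continuous coefficients, and
$m_k(0)=(\bv_0,\bp_k)=0$. Hence $m_k\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
The hypothesis on $\bv_0$ says that $P\bv_0=0$, so it is enough to treat
$(\mathrm N_1)$. Take $\beta=\gamma$, $\rho=4M_2\epsilon$ and
\[
\Phi(\bz)=\CS_1\bigl(\bv_0,\ \CN_\infty(\bz)-(Q(\bz),0,0,0)\bigr).
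\]
Then $\|\Phi(0)\|_\gamma\le\rho/4$. The map $Q$ is quadratic, and
$\sup_t\|\int_0^t\bz\,ds\|_{L_2}\le C\|\bz\|_\gamma$. Hence
\[
\|e^{\gamma t}(Q(\bz)-Q(\bz'))\|_{L_p(\BR_+,L_q)}
\le C\rho\|\bz-\bz'\|_\gamma\qquad(\bz,\bz'\in Z).
\]
By this and Lemma \ref{lem:nl}\,(ii), $\Phi$ has Lipschitz constant at most
$1/2$ on $Z$ if $\epsilon_0$ is small enough. Lemma \ref{lem:fix} gives a
fixed point $\bu$ with $\|\bu\|_\gamma\le2M_2\epsilon$. It solves
$(\mathrm N_1)$, and hence \eqref{p1}, on $(0,\infty)$.

Let $\bu'$ be any solution of \eqref{p1} on a finite interval $(0,T)$. By
Lemma \ref{lem:mom} it solves $(\mathrm N_1)$. If $\bz=\bu'$ on $(0,t)$,
then $\Phi(\bz)-\bu'$ solves $(\mathrm L_1)$ on $(0,t)$ with zero data, and
it vanishes there by Lemma \ref{lem:energy}. So \eqref{causal} holds, and
$\bu'=\bu$ on $(0,T)$.
\end{proof}

\appendix
\section{The norm of the initial data when $2/p+1/q=1$}

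We justify the assertion of Remark \ref{rem:norm} about this line. Let
$2/p+1/q=1$, let $\Omega$ be the unit disc, and let $\Gamma=\emptyset$.
Choose $\phi\in C_0^\infty((-1,1))$ with $\phi'(0)=1$. With
$\xi^\perp=(-\xi_2,\xi_1)$ and $0<h<1$, put
\[
\bv=|\xi|^2\xi^\perp,\qquad
\bv_h=\bv+h\,\phi\bigl((1-|\xi|^2)/h\bigr)\xi^\perp .
\]
These fields are solenoidal. On $S$ we have $\bD(\bv)\bn=2\xi^\perp$ and
$\bD(\bv_h)\bn=0$, so $\bv_h\in\CD_q$. Moreover
$\|\bv_h-\bv\|_{W^k_q}\le Ch^{1-k+1/q}$ for $k=0,2$. Since
$2(1-1/p)=1+1/q$, interpolation shows that $\bv_h$ is bounded in
$B^{2(1-1/p)}_{q,p}$.

Suppose that \eqref{p1} had solutions $\bu_h$ with initial values $\bv_h$,
bounded in $\CE((0,T))$ for one $T\in(0,1]$. Put $\bw=\bu_h-\bv$. All
constants below are independent of $h$. The trace and interpolation
inequalities give
\[
\|\nabla\bw\|_{L_q(S)}^p\le C\|\bw\|_{L_q}\|\bw\|_{W^2_q}^{p-1}.
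\]
Also $\|\bw(t)\|_{L_q}\le Ch^{2/p'}+\int_0^t\|\pd_s\bu_h\|_{L_q}\,ds$, so
Hardy's inequality gives $\|\bw/t\|_{L_p((h^2,T),L_q)}\le C$. By H\"older's
inequality,
\begin{equation}\label{hardy}
\int_{h^2}^T\|\nabla\bw(t)\|_{L_q(S)}^p\,\frac{dt}t\le C .
\end{equation}
On the other hand, $\|K(t)\|_{L_\infty}\le Ct^{1/p'}$. The tangential
component of the boundary condition in \eqref{p1} therefore yields, on $S$,
\[
2=\xi^\perp\cdot\bD(\bv)\bn\le C|\nabla\bw|+Ct^{1/p'}(1+|\nabla\bw|).
\]
Thus $|\nabla\bw|$ has a positive lower bound on $S\times(0,t_*)$ for some
$t_*>0$, both independent of $h$. This contradicts \eqref{hardy} as
$h\to0$.

Hence Theorem \ref{thm:loc} fails on this line if $\bv_0$ is measured in
the Besov norm. The same argument applies to Theorem \ref{thm:glob} after
we subtract $P\bv_h$ from both $\bv$ and $\bv_h$ and multiply both by a
small constant.

\begin{thebibliography}{99}
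\bibitem{Abels} H.~Abels, The initial-value problem for the Navier--Stokes
equations with a free surface in $L^q$-Sobolev spaces, Adv. Differential
Equations 10 (2005), 45--64.
\bibitem{Beale} J.~T.~Beale, The initial value problem for the
Navier--Stokes equations with a free surface, Comm. Pure Appl. Math. 34
(1981), 359--392.
\bibitem{DL} G.~Duvaut and J.-L.~Lions, Inequalities in Mechanics and
Physics, Springer, 1976.
\bibitem{EKS} T.~Eiter, M.~Kyed and Y.~Shibata, On periodic solutions for
one-phase and two-phase problems of the Navier--Stokes equations, J. Evol.
Equ. 21 (2021); arXiv:1909.13558.
\bibitem{EBS} Y.~Enomoto, L.~von Below and Y.~Shibata, On some free
boundary problem for a compressible barotropic viscous fluid flow, Ann.
Univ. Ferrara 60 (2014), 55--89.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, 1983.
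\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis,
Analysis in Banach Spaces, Vol.~I, Springer, 2016.
\bibitem{Liz} P.~I.~Lizorkin, Multipliers of Fourier integrals and bounds
of convolution in spaces with mixed norms. Applications, Math. USSR-Izv. 4
(1970), 225--255.
\bibitem{Saito} H.~Saito, Global solvability of the Navier--Stokes
equations with a free surface in the maximal $L_p$-$L_q$ regularity class,
J. Differential Equations 264 (2018), 1475--1520; arXiv:1707.03096.
\bibitem{SSZ} H.~Saito, Y.~Shibata and X.~Zhang, Some free boundary problem
for two-phase inhomogeneous incompressible flows, SIAM J. Math. Anal. 52
(2020); arXiv:1811.02179.
\bibitem{S0} Y.~Shibata, Generalized resolvent estimates of the Stokes
equations with first order boundary condition in a general domain, J. Math.
Fluid Mech. 15 (2013), 1--40.
\bibitem{S1} Y.~Shibata, On the $\mathcal R$-boundedness of solution
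operators for the Stokes equations with free boundary condition,
Differential Integral Equations 27 (2014), 313--368.
\bibitem{S15} Y.~Shibata, On some free boundary problem of the
Navier--Stokes equations in the maximal $L_p$-$L_q$ regularity class,
J. Differential Equations 258 (2015), 4127--4155; arXiv:1501.02054.
\bibitem{S18} Y.~Shibata, On the local wellposedness of free boundary
problem for the Navier--Stokes equations in an exterior domain, Commun.
Pure Appl. Anal. 17 (2018), 1681--1721.
\bibitem{S20} Y.~Shibata, $\mathcal R$ boundedness, maximal regularity and
free boundary problems for the Navier Stokes equations, Lecture Notes in
Math. 2254, Springer, 2020, 193--462; arXiv:1905.12900.
\bibitem{SS} Y.~Shibata and S.~Shimizu, On a free boundary problem for the
Navier--Stokes equations, Differential Integral Equations 20 (2007),
241--276.
\bibitem{Sol} V.~A.~Solonnikov, On the transient motion of an isolated
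volume of viscous incompressible fluid, Math. USSR-Izv. 31 (1988),
381--405.
\bibitem{Steiger} O.~Steiger, Navier--Stokes equations with first order
boundary conditions, J. Math. Fluid Mech. 8 (2006), 456--481.
\bibitem{Stein} E.~M.~Stein, Singular Integrals and Differentiability
Properties of Functions, Princeton Univ. Press, 1970.
\end{thebibliography}
\end{document}
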